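\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb R}
\def\n{\nabla}
\def\De{\Delta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\Om{\Omega}
\def\La{\Lambda}
\def\a{\alpha}
\def\Vol{\operatorname{Vol}}
\def\spt{\operatorname{spt}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Curvature estimates]{Curvature estimates for graphs with prescribed height and mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider graphs of smooth maps $f:\R^n\to\R^m$ of any dimension and codimension, with no restriction on the Gauss image. We prove that an entire minimal graph with
$$\liminf_{R\to\infty}R^{-1}\sup_{|x|<R}|f|\le\frac1{10\sqrt n}$$
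is affine. The order $n^{-1/2}$ is optimal, since for $n\ge3$ there is a non-flat example of codimension two with growth rate $1/\sqrt{n-2}$. Every rate below $1/\sqrt{n-1}$ forces Euclidean volume growth. An entire minimal graph is also affine if one component has linear growth, of any size, and the others are bounded below. For graphs of prescribed mean curvature we obtain the corresponding interior estimates $|B|^2\le CR^{-2}$.
\end{abstract}

\subjclass[2020]{49Q05, 53A07, 53A10}
\maketitle

\section{Introduction}

For the minimal surface equation the height of a solution controls its derivatives. This is the interior gradient estimate of Bombieri-De Giorgi-Miranda \cite{b-d-m}. It implies that an entire solution of linear growth is affine, in every dimension. Lawson-Osserman \cite{l-o} found that in higher codimension even a Lipschitz solution may be singular. Since then, Bernstein theorems and curvature estimates for graphs of higher codimension have mostly been sought under a restriction on the Gauss image, that is, on the first derivatives.

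The usual restriction bounds the slope $\De_f=\det(I+Df^TDf)^{1/2}$. After the work of Hildebrandt-Jost-Widman \cite{h-j-w} and Jost-Xin \cite{j-x}, it was shown by Jost-Xin-Yang \cite{j-x-y} that an entire minimal graph with $\De_f\le3$ is affine. The Lawson-Osserman cone has $\De_f=9$. For graphs of prescribed mean curvature, Xin \cite{x} proved the interior estimate $|B|^2\le CR^{-2}$ for the second fundamental form when $n\le5$ and $\De_f<2$, and when $n\le 6$ and the Gauss image lies in an open geodesic ball of radius $\frac{\sqrt2}4\pi$. In other dimensions he obtained a slower decay.

The extensions of \cite{b-d-m} to higher codimension also restrict the derivatives. The gradient estimates of Wang \cite{w} and Dimler \cite{di} concern area-decreasing maps. Ding-Jost-Xin \cite{d-j-x} allowed any bound on the $2$-dilation, which is the product of the two largest singular values of $Df$. Up to a change of signs, their Liouville theorem reads as follows. Here $\Om_R$ and $B_R$ are the open balls of radius $R$ about the origin in $\R^n$ and $\R^{n+m}$.

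\begin{thm}[\cite{d-j-x}]\label{djx}
Let $S$ be an entire minimal graph of a map $f$ with bounded $2$-dilation. Suppose that $\inf_{S\cap B_R}f^\a\ge-o(R)$ for $\a=2,\cdots,m$, and that $R^{-1}\inf_{\Om_R}f^1$ is bounded below along a sequence $R\to\infty$. Then $f$ is affine.
\end{thm}

Less is known when nothing is assumed about $Df$. Savin \cite{sa} proved interior estimates for solutions which are uniformly close to a linear map, with a small constant that depends on the dimension and is not explicit. Colding-Minicozzi \cite{c-m1} proved that a proper minimal submanifold of sublinear height has Euclidean volume growth. They also showed that, for stationary varifolds, linear height does not suffice, however small the aperture is; see \cite{c-m1} and \cite{c-m2}.

The question treated here is how large the height of a graph may be if it is to control the curvature by itself. Throughout, $n\ge2$, $m\ge2$, and all maps are smooth. For $f:\R^n\to\R^m$ define the growth rate
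$$\ka(f)=\liminf_{R\to\infty}R^{-1}\sup_{\Om_R}|f|.$$

\begin{thm}\label{t1}
Let $S$ be an entire minimal graph given by $f:\R^n\to\R^m$.
\begin{enumerate}
\item If $\ka(f)\le\dfrac1{10\sqrt n}$, then $f$ is affine.
\item If $\ka(f)<\dfrac1{\sqrt{n-1}}$, then $\Vol(S\cap B_R)\le CR^n$ for some $C$ and all $R$.
\end{enumerate}
On the other hand, for every $n\ge3$ there is an entire minimal graph of codimension two with $\ka(f)=1/\sqrt{n-2}$ and $\Vol(S\cap B_R)\ge cR^{n+1}$ for some $c>0$ and all large $R$.
\end{thm}

Thus for $n\ge 3$ the critical growth rate in the Bernstein problem is determined up to an absolute factor, in all codimensions. The critical rate for Euclidean volume growth is determined up to a factor which tends to $1$ as $n\to\infty$.

A single component needs no smallness at all.

\begin{thm}\label{t2}
Let $f=(f^1,\cdots,f^m):\R^n\to\R^m$ define an entire minimal graph. If $\ka(f^1)<\infty$ and $\inf_{\Om_R}f^\a\ge-o(R)$ for $\a=2,\cdots,m$, then $f$ is affine. In particular, an entire solution of the minimal surface system whose components are all bounded below is constant.
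\end{thm}

In comparison with Theorem \ref{djx}, the hypothesis on the $2$-dilation has been removed. The price is that the bound on $f^1$ is two-sided, and that the lower bounds are measured over balls in $\R^n$.

Both theorems have local forms for prescribed mean curvature. Let $S$ be the graph of $f:\Om_R\to\R^m$, with mean curvature vector $H=\tr B$. For $X\in S$, let $D_r(X)$ be the part of $S$ within Euclidean distance $r$ of $X$.

\begin{thm}\label{t3}
Suppose $R|H|+R^2|\n H|\le\La$ on $S$. There are positive constants $\de$ and $C$, depending only on $n,m,\La$, such that
$$|f(x)|\le\frac{|x|}{10\sqrt n}+\de R\qquad\text{on }\Om_R$$
implies
$$\sup_{D_{\de R}(X_0)}|B|^2\le\frac C{R^2},\qquad X_0=(0,f(0)).$$
\end{thm}

\begin{thm}\label{t4}
Write $f=(f^1,f')$, and suppose $|f^1|\le LR$ and $R^2|\n H|\le\La$. There are positive constants $\de$ and $C$, depending only on $n,m,L,\La$, such that
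$$|f'|\le\de R\qquad\text{and}\qquad R|H|\le\de$$
imply
$$|Df|\le C\qquad\text{and}\qquad|B|^2\le\frac C{R^2}\qquad\text{over }\Om_{R/2}.$$
\end{thm}

\begin{rem}
The example in Theorem \ref{t1} shows that Theorem \ref{t2} fails if a second component is allowed linear growth. Its rescalings show that Theorem \ref{t3} fails for every aperture larger than $1/\sqrt{n-2}$. For $n=2$ there is no such example, because an entire solution is harmonic after a linear change of the variables \cite[Theorem 5.1]{o}.
\end{rem}

\begin{rem}
The constant $\frac1{10}$ is not claimed to be optimal, and the exact critical rate is left open. Our results concern the height. They do not narrow the gap between $3$ and $9$ in the problem for the slope.
\end{rem}

We pass to tangent cones, as Fleming \cite{f} did in codimension one. On the link of a minimal cone the coordinate functions have eigenvalue $n-1$. On the round sphere $S^{n-1}$, a function orthogonal to the affine functions has Rayleigh quotient at least $2n$. This spectral gap underlies the regularity theory of De Giorgi and Allard, and the ratio of the two numbers is greater than $2$ for all $n$. The difficulty is to use it with no loss depending on $n$, when the cone may have vertical parts. We do so by a Hardy type inequality on the link and by duality with a bounded vector field.

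In \S2 we fix the notation and record what survives in a limit of graphs. In \S3 we construct auxiliary functions which turn a bound on the height into a bound on the volume. In \S4 we identify the limits by integral estimates. The example is constructed in \S5, and the theorems are proved in \S6.

\section{Jordan angles and limits of graphs}

Write $X=(x,y)\in\R^n\times\R^m$. We denote by $D$ the Euclidean derivative and by $\n$ its part tangential to an $n$-plane $T$. Matrices carry the Hilbert-Schmidt norm. Let $\theta_1,\cdots,\theta_n\in[0,\frac\pi2]$ be the Jordan angles between $T$ and $\R^n$, and put
$$w=\prod_i\cos\theta_i,\qquad\tau=\sum_i\sin^2\theta_i=|\n y|^2.$$
These are continuous functions on the Grassmannian of unoriented planes. We have $|\n x|^2=n-\tau$ and
\begin{equation}\label{wt}
1-\tau\le w^2\le w\le1.
\end{equation}
We call $T$ \emph{vertical} if $w(T)=0$, that is, if $T$ contains a unit vector whose $x$-component vanishes. Then $\tau\ge1$.

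On a graph $w=\De_f^{-1}$, so that $w\,d\!\Vol=dx$. The eigenvalues of $(I+Df^TDf)^{-1}$ are $\cos^2\theta_i\ge w^2$. Hence for every linear map $\ell:\R^n\to\R^m$,
\begin{equation}\label{df}
w\,|Df-\ell|\le|\n(y-\ell x)|.
\end{equation}

We use the following facts from \cite{a} and \cite{si}. Integral varifolds with locally bounded mass and $|H|\le\La$ have a subsequence converging to an integral varifold with $|H|\le\La$. By the monotonicity formula, the supports converge locally in the Hausdorff sense. A tangent cone at a point is a stationary integral cone, and so is a tangent cone at infinity of a minimal submanifold of Euclidean volume growth. If the latter cone has density one, the submanifold is a plane. A stationary integral $n$-varifold supported in an $n$-plane has constant multiplicity.

\begin{lem}\label{reg}
Let $S_j$ be graphs with $|H|+|\n H|\le\La$, converging as varifolds to $V$ near a point $X$ at which $V$ has density one. Then in a neighborhood of $X$ the second fundamental forms of $S_j$ are uniformly bounded for large $j$, and the convergence is $C^1$.
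\end{lem}

\begin{proof}
By Allard's regularity theorem \cite{a}, in a fixed neighborhood of $X$ each $S_j$ with $j$ large is the graph over some plane of a function $v$ with a uniform $C^{1,\a}$ bound. It satisfies
$$g^{ik}v^\beta_{ik}=H^{n+\beta}-v_i^\beta H^i,$$
where $g$ is the induced metric. The right-hand side is bounded, so $v$ is bounded in $W^{2,p}$ for every finite $p$ on a smaller ball. The Euclidean derivative of $H$ along $S_j$ is at most $|\n H|+|B||H|$. Thus $H$ is uniformly H\"older continuous, and the Schauder estimates complete the proof.
\end{proof}

\begin{lem}\label{lim}
Let $f_j:\Om_1\to\R^m$ be uniformly bounded, and let their graphs converge as varifolds to $V$ in $\Om_1\times\R^m$. Then a subsequence of $f_j$ converges in $L^1_{loc}$ to a bounded map $u\in BV_{loc}$, and
\begin{equation}\label{push}
\int F\,w\,dV=\int_{\Om_1}F(x,u(x))\,dx
\end{equation}
for every continuous $F$ of compact support in $\Om_1\times\R^m$. For every linear $\ell$ and every $\xi\in C^1_c(\Om_1,\R^{m\times n})$,
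\begin{equation}\label{dual}
\Big|\int_{\Om_1}\langle u-\ell x,\dv\xi\rangle\,dx\Big|\le\int|\n(y-\ell x)|\,|\xi(x)|\,dV.
\end{equation}
If $V$ is the restriction of a cone, then $u$ is positively homogeneous of degree one.
\end{lem}

\begin{proof}
The volumes are locally bounded, so (\ref{df}) with $\ell=0$ bounds $f_j$ in $BV_{loc}$. This gives the subsequence. For the graph of $f_j$, (\ref{push}) is the identity $w\,d\!\Vol=dx$, and (\ref{dual}) follows from integration by parts and (\ref{df}). The integrands are continuous in $(X,T)$, so both relations pass to the limit.

If $V$ is a cone, then (\ref{push}) also holds with $u(rx)/r$ in place of $u$, for each $0<r<1$. Hence $u(rx)=ru(x)$ almost everywhere. By Fubini's theorem $u$ has a homogeneous representative.
\end{proof}

\section{Auxiliary functions and volume estimates}

Since $\int w\,d\!\Vol$ is the volume of the projection, only the nearly vertical part of a graph has to be controlled. We therefore look for functions which are strictly subharmonic along vertical planes. Related arguments, in which a convex function of the height is combined with a cut-off function or with the degree of a projection, appear in \cite{c-m1} and \cite{c-m2}.

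\begin{lem}\label{aux}
Let $E\subset\R^{n+m}$ be compact. Let $\varphi$ be a smooth function with $\tr_TD^2\varphi>0$ at all points of $E$ and for all vertical $T$. There are $\ep,C>0$ with the following property. Suppose $S$ is a graph with $|H|\le\ep$, and $U\subset S\cap E$ is open and relatively compact in $S$, with $\varphi>0$ on $U$ and $\varphi=0$ on $\partial U$. Then $\int_U\varphi\le C$.
\end{lem}

\begin{proof}
By compactness there are $c,C_1>0$ such that $\tr_TD^2\varphi\ge2c-C_1w(T)$ on $E$ for all $T$. Choose $\ep$ with $\ep\sup_E|D\varphi|\le c$. Then on $U$,
$$\De\varphi=\tr_TD^2\varphi+\langle H,D\varphi\rangle\ge c-C_1w.$$
Since $\int_U\varphi\De\varphi=-\int_U|\n\varphi|^2\le0$, we obtain $c\int_U\varphi\le C_1\int_U\varphi w$. The last integral is at most $\sup_E|\varphi|$ times the measure of the projection of $E$ to $\R^n$.
\end{proof}

\begin{pro}\label{vol}
Let $S$ be the graph of $f:\Om_1\to\R^m$. Assume one of the following:
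\begin{enumerate}
\item $|f|\le\ka<1/\sqrt{n-1}$;
\item $f^1\ge-L$ with $L>0$, and $f^\a\ge0$ for $\a=2,\cdots,m$.
\end{enumerate}
There are $\ep,C>0$, depending only on $n,m$ and on $\ka$ or $L$, such that $|H|\le\ep$ implies $\Vol(S\cap B_\ep)\le C$.
\end{pro}

\begin{proof}
In each case we define $E$ and $\varphi$, and take $U=S\cap E\cap\{\varphi>0\}$. We shall have $\varphi(0)>0$ and $S\cap B_\ep\subset E$ for small $\ep$. It is then enough to verify the hypotheses of Lemma \ref{aux}.

1. Choose $\ka<a<1/\sqrt{n-1}$. Let $E=\{|x|\le1,\ |y|\le\ka\}$ and
$$\varphi=|y|^2-a^2|x|^2+\tfrac12(a^2-\ka^2).$$
For a vertical plane,
$$\tr_TD^2\varphi=2(1+a^2)\tau-2na^2\ge2\big(1-(n-1)a^2\big)>0.$$
On $U$ we have $|x|^2<(a^2+\ka^2)/(2a^2)<1$. Hence $U$ is open and relatively compact in $S$, and $\varphi=0$ on its boundary.

2. We adapt the exponential cut-off of Korevaar \cite{k}. Write $y=(y^1,y')$ and put
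$$s=y^2+\cdots+y^m,\qquad q=1-3|x|^2-\frac{y^1}L,\qquad k=13nL^2,\qquad b=\frac1{5\sqrt{nk}}.$$
Let $E=\{|x|\le1,\ |y^1|\le L,\ y^\a\ge0\text{ for }\a\ge2,\ s\le2b\}$ and
$$\varphi=e^{k(q-2)}-e^{-2k}-\frac sb+\frac{|y'|^2}{4b^2}.$$
On $E$ we have $q\le2$. If $T$ contains the unit vector $(0,\zeta^1,\zeta')$, then
$$\tr_TD^2\varphi\ge ke^{k(q-2)}\Big(\frac{k|\zeta^1|^2}{L^2}-6n\Big)+\frac{|\zeta'|^2}{2b^2}.$$
When $|\zeta^1|^2\ge\frac12$, the first term is positive. Otherwise $|\zeta'|^2>\frac12$, and the sum is at least $-6nk+\frac{25}4nk>0$.

On $E$ we also have $|y'|^2\le s^2\le2bs$, and therefore
$$\varphi\le e^{k(q-2)}-e^{-2k}-\frac s{2b}.$$
So $\varphi>0$ forces $s<2b$ and $q>0$. The latter gives $y^1<L$ and $|x|^2<\frac23$. The remaining inequalities defining $E$ hold on all of $S$. Hence $U$ is again open and relatively compact in $S$, with $\varphi=0$ on its boundary.
\end{proof}

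\section{Integral estimates on the limits}

Let $V$ be a stationary integral cone. Then $X\in T$ for $V$-almost every $(X,T)$. There is a finite measure $\mu$ on the pairs $(X,T)$ with $|X|=1$ such that
$$\int F\,dV=|S^{n-1}|\int\int_0^\infty F(rX,T)\,r^{n-1}\,dr\,d\mu.$$
Its total mass $\Theta$ is the density of $V$. Let $Z$ be a vector field which is smooth away from $0$ and positively homogeneous of degree one. Testing the stationarity with $\eta(|X|)Z$, where $\eta\in C_c^\infty(0,\infty)$, gives
\begin{equation}\label{div}
\int\dv_TZ\,d\mu=n\int\langle Z,X\rangle\,d\mu.
\end{equation}
For a linear function $\phi$, take $Z=|X|D\phi$ and $Z=\phi D\phi$. We obtain
\begin{equation}\label{eig}
\int\phi\,d\mu=0,\qquad\int|\n\phi|^2\,d\mu=n\int|\phi|^2\,d\mu.
\end{equation}
The same identities then hold for vector valued linear maps. Note that $\n$ is the gradient along the $n$-plane $T$, including the radial direction.

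A bound on the height gives the following Hardy type inequality.

\begin{lem}\label{hardy}
Suppose $|y|\le h/\sqrt n$ on the support of $\mu$. Then for every linear map $\phi:\R^{n+m}\to\R^m$,
$$\int|\phi|^2\tau\,d\mu\le(1+\sqrt3)^2h^2\int|\phi|^2\,d\mu.$$
\end{lem}

\begin{proof}
Put $G^2=\int|\phi|^2\tau\,d\mu$ and $I=\int|\phi|^2\,d\mu$. With $Z=|X|^{-2}|\phi|^2(0,y)$, (\ref{div}) becomes
$$G^2=(n+2)\int|\phi|^2|y|^2\,d\mu-\frac12\int\big\langle\n|\phi|^2,\n|y|^2\big\rangle\,d\mu.$$
Now $|\n|\phi|^2|\le2|\phi||\n\phi|$ and $|\n|y|^2|\le2|y|\sqrt\tau$. Using (\ref{eig}) and $n+2\le2n$, we get
$$G^2\le2h^2I+2hG\sqrt I.$$
Hence $G\le(1+\sqrt3)h\sqrt I$.
\end{proof}

We shall also need a gradient bound on the round sphere with the correct dependence on the dimension. Let $\sigma$ be the normalized measure on $S^{n-1}$, and let $P_t=e^{t\De}$ be its heat semigroup.

\begin{lem}\label{heat}
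Let $u:S^{n-1}\to\R^m$ be measurable with $|u|\le h/\sqrt n$. Let $a+\ell x$ be its orthogonal projection in $L^2(\sigma)$ to the affine maps, and put $g=u-a-\ell x$. Then $|\ell|\le h$. For $t>0$, the smooth tangential field
$$\xi=n\n\int_t^\infty P_sg\,ds$$
satisfies
\begin{equation}\label{xi}
\dv\xi=-nP_tg,\qquad\int|\xi|^2\,d\sigma\le\frac n2\int|g|^2\,d\sigma,\qquad|\xi|\le\frac{17}4h.
\end{equation}
\end{lem}

\begin{proof}
We have $|\ell|^2/n=\int|\ell x|^2\,d\sigma\le h^2/n$. The first two relations in (\ref{xi}) follow by expanding $g$ in spherical harmonics, since all eigenvalues that occur are at least $2n$. For the third, write
$$\int_t^\infty P_sg\,ds=\chi-\frac{e^{-(n-1)t}}{n-1}\,\ell x,\qquad\chi=\int_t^\infty P_s(u-a)\,ds.$$
Thus $|\xi|\le n|\n\chi|+\frac n{n-1}h$.

Let $n\ge3$. On a closed manifold with $\mathrm{Ric}\ge\rho>0$, the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{b-g-l} states that
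$$|\n P_sv|^2\le\frac\rho{e^{2\rho s}-1}\big(P_s(v^2)-(P_sv)^2\big).$$
Apply it with $\rho=n-2$ to the components of $u$, and sum over the components. This gives
$$|\n\chi|\le\frac h{\sqrt n}\int_0^\infty\Big(\frac\rho{e^{2\rho s}-1}\Big)^{1/2}ds=\frac{\pi h}{2\sqrt{n(n-2)}}.$$
Hence $|\xi|\le\big(\frac{\sqrt3}2\pi+\frac32\big)h<\frac{17}4h$.

Let $n=2$. Then $-\chi''=P_tu-a$ on the circle, so
$$\chi'(\theta)=-\int_0^{2\pi}\Big(\frac12-\frac s{2\pi}\Big)P_tu(\theta-s)\,ds.$$
Therefore $|\chi'|\le\frac{\pi h}{2\sqrt2}$ and $|\xi|\le\big(\frac\pi{\sqrt2}+2\big)h<\frac{17}4h$.
\end{proof}

The next proposition is the main estimate.

\begin{pro}\label{cone}
Let $V$ be a stationary integral cone. Suppose that in $\Om_1\times\R^m$ it is the varifold limit of the graphs of maps $f_j:\Om_1\to\R^m$ with
$$\limsup_{j\to\infty}\ \sup|f_j|\le\frac1{10\sqrt n}.$$
Then $V$ is a plane of multiplicity one.
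\end{pro}

\begin{proof}
Put $h=\frac1{10}$ and $\ka=h/\sqrt n$, and let $u$ be given by Lemma \ref{lim}. By homogeneity, $|u|\le\ka|x|$, and $|y|\le\ka|x|$ on $\spt V$. On the support of $\mu$ we thus have
\begin{equation}\label{xx}
|y|\le\ka,\qquad1\le|x|^{-2}\le1+\frac{h^2}n.
\end{equation}

\emph{Step 1. Passage from the link to the sphere.} Let $F(x,y)$ be continuous on $\{x\ne0\}$ and positively homogeneous of degree $d$. Apply (\ref{push}) to $\eta(|x|)F$ with $\eta\in C_c^\infty(0,1)$, and integrate in the radial variable. This yields
\begin{equation}\label{tr}
\int_{S^{n-1}}F(x,u(x))\,d\sigma=\int F\,w\,|x|^{-n-d}\,d\mu.
\end{equation}
Taking $F=1$ shows that $\Theta>0$ and $\int w\,d\mu\le1$. By (\ref{eig}), $\int\tau\,d\mu=n\int|y|^2\,d\mu$. Together with (\ref{wt}), this gives
\begin{equation}\label{dens}
\int\tau\,d\mu\le h^2\Theta,\qquad\Theta\le\frac1{1-h^2}=\frac{100}{99}.
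\end{equation}

Let $a,\ell,g$ be as in Lemma \ref{heat}, applied to the restriction of $u$ to $S^{n-1}$. Set
$$\phi=y-\ell x,\qquad I=\int|\phi|^2\,d\mu,\qquad J=\int_{S^{n-1}}|g|^2\,d\sigma.$$
We shall prove that $I=0$.

\emph{Step 2. A lower bound for $J$.} From (\ref{tr}), (\ref{wt}) and Lemma \ref{hardy},
$$J+|a|^2=\int|\phi|^2w|x|^{-n-2}\,d\mu\ge\int|\phi|^2(1-\tau)\,d\mu\ge\Big(1-\frac{15}2h^2\Big)I.$$
Since $\int\phi\,d\mu=0$, (\ref{tr}) also gives
$$a=\int\phi\,\big(w|x|^{-n-1}-1\big)\,d\mu.$$
By (\ref{wt}) and (\ref{xx}), the expression in parentheses lies between $-\tau$ and $e^{3h^2/4}-1\le h^2$. The Cauchy-Schwarz inequality, Lemma \ref{hardy} and (\ref{dens}) now give
$$|a|\le\int|\phi|(\tau+h^2)\,d\mu\le(2+\sqrt3)h^2\sqrt{\Theta I}\le4h^2\sqrt I.$$
Consequently
\begin{equation}\label{low}
J\ge\Big(1-\frac{15}2h^2-16h^4\Big)I\ge0.92\,I.
\end{equation}

\emph{Step 3. The dual field on the link.} Fix $t>0$. Extend the field $\xi$ of Lemma \ref{heat} by $\xi(x)=\xi(x/|x|)$, and put $Y=\int|\xi(x)|^2\,d\mu$. Since $|\n(\ell x)|\le|\ell|\le h$,
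$$1-w\le\tau\le(|\n\phi|+h)^2\le\frac54|\n\phi|^2+5h^2.$$
Using (\ref{tr}), (\ref{xi}) and (\ref{eig}), we find
\begin{align*}
Y&\le\int|\xi|^2w\,d\mu+\frac54\sup|\xi|^2\int|\n\phi|^2\,d\mu+5h^2Y\\
&\le\frac n2J+23h^2\,nI+5h^2Y.
\end{align*}
By (\ref{low}), $23h^2I\le\frac14J$. Hence $0.95\,Y\le0.75\,nJ$, and
\begin{equation}\label{Y}
Y\le0.79\,nJ.
\end{equation}

\emph{Step 4. Conclusion.} Take $0\le\eta\in C_c^\infty(0,1)$, not identically zero. The field $\xi$ is tangent to the spheres about the origin, so
$$\dv\big(\eta(|x|)\xi\big)=-n\,\eta(|x|)\,|x|^{-1}(P_tg)(x/|x|).$$
Insert $\eta(|x|)\xi$ in (\ref{dual}) and integrate in the radial variable. Since $P_tg$ has mean zero, we obtain
$$n\int_{S^{n-1}}\langle g,P_tg\rangle\,d\sigma\le\int|\n\phi|\,|\xi|\,|x|^{-n}\,d\mu\le e^{h^2/2}\sqrt{nI}\,\sqrt Y.$$
Use (\ref{low}) and (\ref{Y}) on the right, and let $t\to0$. The result is
$$J^2\le e^{0.01}\,\frac{0.79}{0.92}\,J^2\le0.87\,J^2.$$
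So $J=0$, and $I=0$ by (\ref{low}). Thus $V$ is supported in the plane $y=\ell x$. Its multiplicity is a positive integer, which equals one by (\ref{dens}).
\end{proof}

We turn to limits which lie in $\R^{n+1}$. Here the stationarity itself produces a calibration. The pairing of a bounded divergence free field with a $BV$ function, which we use in an elementary form, is due to Anzellotti \cite{an}.

\begin{pro}\label{one}
Let $f_j=(f_j^1,f_j'):\Om_1\to\R^m$ satisfy $|f_j^1|\le L$ and $\sup|f_j'|\to0$. Suppose that the graphs converge in $\Om_1\times\R^m$ to a stationary integral varifold $V$. Then $V$ is the graph, with multiplicity one, of a smooth solution of the minimal surface equation on $\Om_1$.
\end{pro}

\begin{proof}
The limit in Lemma \ref{lim} has the form $(u,0)$ with $u$ scalar. The varifold $V$ is supported in $\R^n\times\R$, so almost every tangent plane lies in this space. Let $(\nu',\nu_0)$ be a unit normal there, so that $w=|\nu_0|$. The vector $(-\nu_0\nu',\nu_0^2)$ does not depend on the sign of the normal, and has length $w$.

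By (\ref{push}), the measure $w\|V\|$ is carried by the graph of $u$ and projects to $dx$. Hence the projection of $(-\nu_0\nu',\nu_0^2)\|V\|$ to $\Om_1$ has a density $(z,\omega)$ with $|z|^2+\omega^2\le1$.

For $\psi\in C_c^\infty(\Om_1)$ we have
$$\langle\n\psi,\n y^1\rangle=-\nu_0\langle\nu',D\psi\rangle,\qquad|\n y^1|^2=1-\nu_0^2.$$
Testing the stationarity with $\psi(x)\partial_{y^1}$ and $y^1\psi(x)\partial_{y^1}$ therefore gives
\begin{equation}\label{cal}
\int\langle z,D\psi\rangle\,dx=0,\qquad\int\psi\,dV=\int\big(\psi\omega-u\langle z,D\psi\rangle\big)\,dx.
\end{equation}

Let $\psi\ge0$. For smooth $v$, the first identity implies
$$\int\big(\psi\omega-v\langle z,D\psi\rangle\big)\,dx=\int\psi\big(\omega+\langle z,Dv\rangle\big)\,dx\le\int\psi\sqrt{1+|Dv|^2}.$$
By mollification, the inequality between the outer terms holds for all $v\in BV_{loc}$, with the relaxed area on the right. Suppose that $v=u$ on the support of $D\psi$. Using (\ref{cal}), the inequality $\De_{f_j}\ge\sqrt{1+|Df_j^1|^2}$ and lower semicontinuity, we obtain
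\begin{equation}\label{min}
\int\psi\sqrt{1+|Du|^2}\le\int\psi\,dV\le\int\psi\sqrt{1+|Dv|^2}.
\end{equation}

If $v-u$ has compact support, we may take $\psi=1$ near that support. So $u$ locally minimizes the relaxed area in $BV_{loc}$. Every such minimizer is a smooth solution of the minimal surface equation \cite[Theorem 14.13]{g}. By (\ref{push}), $V$ has multiplicity one on its graph. By (\ref{min}) with $v=u$, it has no other mass.
\end{proof}

\section{A helicoidal example}

For $n=3$, the generalized helicoid given by $f(z,t)=ze^{it}$, $(z,t)\in\mathbb C\times\R$, is an entire minimal graph with $\ka(f)=1$. See \cite{t-t-w-w} for entire graphs of this kind. To lower the growth rate in higher dimensions we use a radial profile. For large $\rho$, its equation approaches that of the higher dimensional catenary studied by Dierkes-Huisken \cite{d-h}.

\begin{pro}\label{ex}
For $n\ge3$ there is a positive increasing function $\rho$ on $[0,\infty)$, with $\rho(r)/r\to1/\sqrt{n-2}$ as $r\to\infty$, such that
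$$f(z,t)=\rho(|z|)(\cos t,\sin t),\qquad(z,t)\in\R^{n-1}\times\R,$$
defines a smooth entire minimal graph.
\end{pro}

\begin{proof}
The induced metric is $|dz|^2+d\rho^2+(1+\rho^2)dt^2$. The minimal surface system $g^{ik}f_{ik}=0$ reduces to
\begin{equation}\label{ode}
\frac{\rho''}{1+\rho'^2}+\frac{n-2}r\rho'=\frac\rho{1+\rho^2}.
\end{equation}
With $\rho(0)=1$ and $\rho'(0)=0$, this is equivalent to
$$\frac{\rho'}{\sqrt{1+\rho'^2}}=r^{2-n}\int_0^r\frac{s^{n-2}\rho}{(1+\rho^2)\sqrt{1+\rho'^2}}\,ds.$$
The contraction principle gives a $C^2$ solution near $0$, and the formula shows that $\rho'>0$ for as long as the solution exists. The map $f$ is then a $C^2$ solution of the system, hence smooth.

Put $p=\rho'$, $q=\rho/r$ and $\vartheta=\rho^2/(1+\rho^2)$. With a dot denoting $d/d\log r$,
\begin{equation}\label{sys}
\dot q=p-q,\qquad\dot p=(1+p^2)\Big(\frac\vartheta q-(n-2)p\Big).
\end{equation}
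For a constant $a>0$ let $b=\vartheta/((n-2)a)$, so that $\dot b>0$. Fix a small $r_0>0$, and choose $a$ so small that $p,q\in(a,b)$ at $r_0$.

These inequalities persist. Indeed, consider a first time at which one of them fails. If $q=b$, then $\dot q\le0<\dot b$. If $p=b$, then $\dot p\le0<\dot b$. Both are impossible, so $q<b$. If $p=a$, it follows that $\dot p>0$, which is impossible. Finally, if $q=a<p$, then $\dot q>0$, which is again impossible. Hence the solution exists for all $r$, the functions $p$ and $q$ are bounded and bounded away from zero for $r\ge r_0$, and $\vartheta\to1$.

Let $\overline p,\overline q$ and $\underline p,\underline q$ be the upper and lower limits as $r\to\infty$. From (\ref{sys}),
$$\underline p\le\underline q\le\overline q\le\overline p,\qquad\overline p\le\frac1{(n-2)\underline q},\qquad\underline p\ge\frac1{(n-2)\overline q}.$$
Together these give $\overline p=\overline q=1/((n-2)\underline q)$.

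Translate in $\log r$ along a sequence tending to infinity on which $q\to\overline q$. In the limit we obtain a solution of (\ref{sys}) on the whole line with $\vartheta=1$, with $p,q\le\overline q$, and with $q=\overline q$ at time zero. At that time $\dot q=0$, so $p=\overline q$, and then $\dot p=0$. Thus $\overline q^{\,2}=1/(n-2)$, and $\underline q=\overline q$.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{t1}}
\medskip

We may assume $f(0)=0$. Choose $R_j\to\infty$ such that the maps $f_j(x)=R_j^{-1}f(R_jx)$ satisfy $\sup_{\Om_1}|f_j|\to\ka(f)$.

If $\ka(f)<1/\sqrt{n-1}$, then Proposition \ref{vol} gives $\Vol(S\cap B_{\ep R_j})\le CR_j^n$ for large $j$. The monotonicity formula extends this bound to all radii, which proves (2).

If $\ka(f)\le1/(10\sqrt n)$, then by (2) a subsequence of the graphs of $f_j$ converges to a stationary integral cone. By Proposition \ref{cone}, this cone is a plane of multiplicity one. Hence $S$ is a plane, which proves (1).

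For the map in Proposition \ref{ex} we have $\sup_{\Om_R}|f|=\rho(R)$, so $\ka(f)=1/\sqrt{n-2}$. Moreover $\De_f\ge\rho(|z|)\ge c|z|$. The part of the graph over $\Om_R$ thus has volume at least $c'R^{n+1}$, and it lies in $B_{3R}$ for large $R$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t3}}
\medskip

By scaling, let $R=1$. If the theorem fails, there are graphs $S_j$ of maps $f_j$ on $\Om_1$ with $|H|+|\n H|\le\La$ and
$$|f_j(x)|\le\frac{|x|}{10\sqrt n}+\frac1j,$$
and points $X_j\in S_j$ with $X_j\to0$ and $|B|(X_j)\to\infty$.

Apply case (1) of Proposition \ref{vol}, with $\ka=1/(5\sqrt n)$, at a fixed scale so small that the rescaled mean curvature is at most $\ep$. It shows that the volumes of $S_j$ are uniformly bounded in a neighborhood of $0$. There a subsequence converges to an integral varifold $V$ with bounded mean curvature, and $0\in\spt V$.

Let $V_0$ be a tangent cone of $V$ at $0$, obtained from scales $r_k\to0$. Choose $j_k$ so large that $j_kr_k\to\infty$ and $r_k^{-1}S_{j_k}\to V_0$. The maps $r_k^{-1}f_{j_k}(r_kx)$ then satisfy the hypothesis of Proposition \ref{cone}. So $V$ has density one at $0$. Lemma \ref{reg} now bounds $|B|(X_j)$, a contradiction. \qed

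\medskip
\noindent{\bf Proof of Theorem \ref{t4}}
\medskip

Again let $R=1$ and suppose that the theorem fails. Then there are graphs $S_j$ with
$$|f_j^1|\le L,\qquad|f_j'|\le\frac1j,\qquad|H|\le\frac1j,\qquad|\n H|\le\La,$$
and points $X_j\in S_j$ over $\Om_{1/2}$ at which $|Df_j|+|B|\to\infty$.

Add $1/j$ to each component of $f_j'$, so that these components are nonnegative. Consider a point $(x_0,t_0,0)$ with $|x_0|<1$ and $|t_0|\le L$. After we translate this point to the origin and dilate by $(1-|x_0|)^{-1}$, case (2) of Proposition \ref{vol} applies for large $j$. Hence the volumes of $S_j$ are locally bounded in $\Om_1\times\R^m$, and a subsequence converges to a stationary integral varifold $V$.

By Proposition \ref{one}, $V$ is a smooth graph of multiplicity one. The points $X_j$ subconverge to a point of this graph. By Lemma \ref{reg}, $|B|(X_j)$ is bounded and the tangent planes at $X_j$ converge to a plane which is not vertical. This is a contradiction. \qed

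\medskip
\noindent{\bf Proof of Theorem \ref{t2}}
\medskip

Assume $f(0)=0$. There are $L>0$, $R_j\to\infty$ and $\ep_j\to0$ such that the maps $f_j(x)=R_j^{-1}f(R_jx)$ satisfy
$$|f_j^1|\le L,\qquad f_j^\a\ge-\ep_j\quad(\a\ge2)\qquad\text{on }\Om_1.$$
Apply case (2) of Proposition \ref{vol} after adding $\ep_j$ to the last $m-1$ components. With the monotonicity formula, it shows that the graph has Euclidean volume growth. So a subsequence of the graphs $S_j$ of $f_j$ converges to a stationary integral cone $V$.

For $\a\ge2$ we have $y^\a\ge0$ on $\spt V\cap\{|x|<1\}$, and hence on all of $\spt V$. By the first identity in (\ref{eig}), $y^\a=0$ on $\spt V$.

Given $\eta>0$, the compact set $\{|x|\le\frac12,\ |y^1|\le L,\ |y'|=\eta\}$ is disjoint from $\spt V$. It is therefore disjoint from $S_j$ for large $j$. Since $f_j'(0)=0$ and $\Om_{1/2}$ is connected, $|f_j'|<\eta$ on $\Om_{1/2}$. Choosing $\eta$ small, we can apply Theorem \ref{t4} to $f_j$ on $\Om_{1/2}$. In the original scale it gives
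$$|B|^2\le CR_j^{-2}\qquad\text{over }\Om_{R_j/4}.$$
Letting $j\to\infty$, we conclude that $f$ is affine.

Finally, suppose that all components of $f$ are bounded below. The first assertion, applied to $(0,f):\R^n\to\R^{m+1}$, shows that $f$ is affine. Being bounded below, it is constant. \qed

\end{document}
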